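\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{Assisted inflation and late-time expansion in Bianchi I--VIII spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the late-time expansion rates of Bianchi I--VIII cosmologies with $n$ scalar fields whose potential is an arbitrary positive sum of exponentials. The results hold for all expanding solutions, and depend on the potential only through the point of the convex hull of its exponents that is nearest to the origin, at distance $k$. Every type inflates for $k^2<2$ and none does for $k^2>2$. In the steep regime we prove convergence to explicit expansion exponents, which include those of the curvature scaling and Feinstein--Ib\'a\~nez solutions in class B, and those of the oscillating types VII$_0$ and VIII. Only in the exceptional subclass of type VI$_{-1/9}$ are the exponents for $k^2>2$ left undetermined.
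\end{abstract}

\vspace*{1cm}\noindent PACS 04.20.Jb, 98.80.Cq

\section{Introduction}

Scalar fields with exponential potentials appear when higher-dimensional theories are reduced to four dimensions, and they usually appear in large numbers. Several fields that are individually too steep to accelerate the expansion can do so together~\cite{lms,mw}. This is assisted inflation. Cross couplings between the fields may work against it~\cite{cmn}.

Aguirregabiria, Chamorro, Chimento and Zuccal\'a~\cite{accz} found both effects in general solutions of the flat Friedmann--Robertson--Walker (FRW) and Bianchi I models, for a single exponential and for identical uncoupled fields set equal to each other. They also treated special Bianchi VI$_0$ solutions (see also~\cite{all}). For general sums of exponentials, the FRW scaling solutions and their linear stability are known~\cite{cnv,hprw}. The convex hull of the exponents was identified as the relevant object in~\cite{crv,stt}, and Shiu, Tonioni and Tran~\cite{stt} proved global convergence in flat FRW under conditions on its shape.

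Less is known when the space is curved and anisotropic. For one field with slope $k^2<2$ there is the no-hair theorem of Kitada and Maeda~\cite{km}. For $k^2>2$, the open FRW scaling solution and the Feinstein--Ib\'a\~nez solutions~\cite{fi} are known to be local sinks in class B~\cite{civ,bcv}. Coley and van den Hoogen~\cite{cv} inferred from these studies, and from an FRW analysis, that the multi-field versions are global attractors in types III, V, VI$_h$ and VII$_h$. Beyer and Escobar~\cite{be} described the generic single-field behavior in types VII$_0$ and VIII with partly numerical arguments. We know of no proof of global convergence in types IV, VI$_h$, VII$_0$, VII$_h$ or VIII for steep potentials, even with one field.

Our aim is to supply such a proof, for any potential
\begin{equation}\label{V}
V=\sum_{j=1}^r V_j,\qquad V_j=\Lambda_j\,{\rm e}^{-\vec k_j\cdot\vec\phi},\qquad \Lambda_j>0 .
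\end{equation}
No restriction is placed on the vectors $\vec k_j\in\mathbb R^n$. Let $\vec k$ be the point of their convex hull nearest to the origin, and put $k=|\vec k|$ and $P=2/k^2$. Let $K$ be the expansion tensor of the homogeneous slices, $\theta=\tr K$, $a$ the mean scale factor and $q$ the deceleration parameter. We show that every expanding solution of types I--VIII behaves as follows when the proper time $t$ tends to infinity.

\begin{enumerate}
\item[(A)] If $k^2\le2$, then $K/\theta\to I/3$, $\dot{\vec\phi}/\theta\to\vec k/3$ and $q\to k^2/2-1$. If also $k>0$, then $tK\to PI$.
\item[(B)] If $k^2>2$, then $\dot a$ is bounded, so there is no late-time inflation.
\item[(C)] If $k^2>2$ and the solution is not in the exceptional subclass of type VI$_{-1/9}$, then in the ranges of Table~\ref{tab} the eigenvalues of $tK$ tend to the listed $p_i$, $t\dot{\vec\phi}\to P\vec k$ and $q\to3/\sum p_i-1$. The one modification is for type VII$_0$ with $k^2>4$. There $q$ and the last two eigenvalues oscillate, and it is the mean of these two that tends to $P$. In the remaining ranges (type I with $k^2\ge6$, type II with $k^2\ge8$) one has $t\theta\to1$ and $q\to2$.
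\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Type & Range & $(p_1,p_2,p_3)$\\
\hline
I & $2<k^2<6$ & $(P,P,P)$\\
II & $2<k^2<8$ & $\frac13(4P-1,\,1+2P,\,1+2P)$\\
VI$_0$ & $k^2>2$ & $(1,P,P)$\\
VII$_0$ & $2<k^2\le4$ & $(P,P,P)$\\
VII$_0$ & $k^2>4$ & $(1-P,P,P)$\\
VIII & $k^2>2$ & $(P,1,1)$\\
IV, V, VII$_h$ & $k^2>2$ & $(1,1,1)$\\
III, VI$_h$ & $k^2>2$ & $(1,p_+,p_-)$\\
\hline
\end{tabular}
\caption{Late-time exponents. Here $p_\pm=P+(1-P)(1\pm\gamma)/(1+\gamma^2)$ with $\gamma=|h|^{-1/2}$, and type III is VI$_{-1}$. Type VII$_0$ solutions whose slices are flat at all times are counted as type I.}
\label{tab}
\end{table}

The main new result is (C) for the curved types. Statement (A) extends~\cite{km} and is included to complete the picture. In section~\ref{gen} we prove a convergence lemma that tolerates small and rapidly oscillating corrections, and deduce (A) and (B). Section~\ref{easy} applies it to types I, II and VI$_0$. In section~\ref{osc} we show that all solutions of types VII$_0$ and VIII reach a regime in which they can be averaged. Section~\ref{classB} treats class B by means of a monotone quantity that controls the non-diagonal shear.

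\section{The $n$-scalar field problem in a general Bianchi spacetime}\label{gen}

We first write the equations in a form that treats potential and curvature terms alike. We then study the attractor of equations of this form, and turn to flat and steep potentials separately.

\subsection{Field equations}

The metric is $-dt^2+g(t)$, with $g(t)$ left-invariant on a three-dimensional Lie group, and $\vec\phi=\vec\phi(t)$. Let $\Ric$ and $R$ be the Ricci tensor and scalar of $g$, and put $E_c=-R/2$. In types I--VIII one has $E_c\ge0$~\cite{wald}. In a Fermi-propagated orthonormal frame, with $8\pi G=1$,
\begin{gather}
\dot K+\theta K=VI-\Ric,\qquad
\ddot{\vec\phi}+\theta\dot{\vec\phi}=\sum_jV_j\vec k_j,\label{ev}\\
\theta^2-\tr K^2-\dot\phi^2=2V+2E_c,\qquad \operatorname{div}K=0.\label{con}
\end{gather}
By (\ref{con}) $\theta$ never vanishes, and we take $\theta>0$. Then $K$ and $\dot{\vec\phi}$ are bounded in norm by $\theta$, and $\dot\theta=-\theta^2+3V+2E_c$ lies between $-\theta^2$ and $0$. Hence solutions exist for all future times and $\tau=\int\theta\,dt=3\ln a$ tends to infinity. Recall that $q=-1-3\dot\theta/\theta^2$.

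Let $\mathbb M$ be the space of pairs $u=(K,\vec x)$, with $K$ a symmetric $3\times3$ matrix and $\vec x\in\mathbb R^n$. We give it the Lorentzian product
\begin{equation}
\ip{u}{\tilde u}=\tr K\tr\tilde K-\tr(K\tilde K)-\vec x\cdot\vec{\tilde x}.
\end{equation}
Write $\theta(u)=\tr K$, and call $u$ future timelike if $\ip uu>0$ and $\theta(u)>0$. A matrix $f$ is identified with $(f,0)$. Put $e_j=(I,\vec k_j)$ and $e_*=(I,\vec k)$. For $u=(K,\dot{\vec\phi})$ the equations become
\begin{equation}\label{exact}
\ip uu=2V+2E_c,\quad \dot u+\theta u=\sum_jV_je_j-\Ric,\quad
\frac{\dot V_j}{V_j}=\ip{e_j}u-2\theta .
\end{equation}
The definition of $\vec k$ implies $\vec k\cdot\vec k_j\ge k^2$ for all $j$.

\subsection{The attractor problem with small corrections}

Call a continuous function $\varepsilon(\tau)$ \emph{negligible} if it is bounded and $\int_\tau^{\tau+\sigma}\varepsilon\to0$ as $\tau\to\infty$, uniformly for $0\le\sigma\le1$. Functions that tend to zero are negligible. Integration by parts shows that the product of a negligible function and a bounded Lipschitz function is negligible.

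Consider a curve $u(t)$ in $\mathbb M$ with $\theta=\theta(u)>0$ and $\tau=\int\theta\,dt\to\infty$. Consider also finitely many energies $E_A(t)\ge0$ and constant vectors $e_A$, subject to
\begin{align}
\ip uu&=2\sum_AE_A+o(\theta^2),\label{Ha}\\
\dot u+\theta u&=\sum_AE_Ae_A+\theta^2\varepsilon,\label{Hb}\\
\dot E_A/E_A&=\ip{e_A}u-2\theta+\theta\varepsilon_A,\label{Hc}
\end{align}
where $\varepsilon$ and $\varepsilon_A$ are negligible.

\medskip\noindent\textbf{Lemma.} \emph{Let $e$ be a future timelike vector in the convex hull of the $e_A$ such that}
\begin{equation}\label{opt}
\ip e{e_A}\le L:=\ip ee\quad\text{for all }A .
\end{equation}
\emph{Let $\mathcal W$ be the set of probability vectors $w$ with $\sum w_Ae_A=e$. Assume (\ref{Ha}) and (\ref{Hb}). Assume $E_A>0$ and (\ref{Hc}) for those $A$ that have positive weight in some $w\in\mathcal W$. Then $u/\theta\to e/\theta(e)$, and the fractions $E_A/\sum_B E_B$ approach $\mathcal W$. If $2\theta(e)>L$, then}
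\begin{equation}\label{lim}
tu\to\frac{2e}{2\theta(e)-L}.
\end{equation}
\emph{If $\varepsilon\to0$, then $q\to2-3L/(2\theta(e))$.}

\medskip
The function $D$ in the proof is modelled on the monotone functions of Hamiltonian cosmology~\cite{we,hu}, and has the relative entropy form familiar from replicator dynamics.

\medskip\noindent\emph{Proof.} By (\ref{Ha}), $u/\theta$ approaches the compact section $\theta=1$ of the closed future cone, and the $E_A/\theta^2$ are bounded. By (\ref{Hb}), $u/\theta$ is Lipschitz in $\tau$. Put $Y=\ip eu$. At late times $Y/\theta$ is Lipschitz and lies between positive constants. We may therefore use the time $x=\int Y\,dt$, denoted by a prime, without changing the meaning of ``negligible''. Define
\begin{equation}\label{defs}
v=\frac uY=\frac eL+v_\perp,\qquad \omega_A=\frac{2LE_A}{Y^2},\qquad \delta_A=1-\frac{\ip e{e_A}}L\ge0 .
\end{equation}
As $v_\perp$ is orthogonal to $e$, $|v_\perp|^2=-\ip{v_\perp}{v_\perp}$ is positive definite. Put
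\[
\Delta=L|v_\perp|^2+\sum_A\delta_A\omega_A\ge0 .
\]
Equation (\ref{Ha}) gives $\sum\omega_A=1-L|v_\perp|^2+o(1)$. In what follows $\simeq$ means equality up to a negligible term. From (\ref{Hb}) we get $(\ln Y)'\simeq-\theta/Y+(1-\Delta)/2$, and so
\begin{equation}\label{vw}
v'\simeq\frac1{2L}\sum_A\omega_Ae_A-\frac{1-\Delta}2\,v,\qquad
(\ln\omega_A)'\simeq\ip{e_A}v-1+\Delta .
\end{equation}
For $w\in\mathcal W$ let $D_w=\sum w_A\ln(w_A/\omega_A)$, and let $D=\min_{\mathcal W}D_w$. Jensen's inequality gives $D\ge-\ln\sum\omega_A\ge-o(1)$. Since $\sum w_A\ip{e_A}v=1$, we have $D_w'\simeq-\Delta$ uniformly in $w$. Hence, uniformly for $0\le\sigma\le1$,
\begin{equation}\label{D}
D(x+\sigma)=D(x)-\int_x^{x+\sigma}\Delta+o(1).
\end{equation}

Suppose that $x_l\to\infty$ and $\int_{x_l}^{x_l+1}\Delta\to0$. As $v$ is Lipschitz, $v\to e/L$ uniformly on these intervals. Pass to a subsequence along which the mean of $\omega$ over the interval tends to some $w$. Then $\sum w_A=1$ and $\delta_Aw_A=0$. Integrating the first equation in (\ref{vw}) gives $\sum w_Ae_A=e$, so $w\in\mathcal W$. If $w_A>0$, then $\delta_A=0$, and the second equation shows that $\ln\omega_A$ varies by $o(1)$ on the interval. Thus $\omega_A(x_l)\to w_A$. The other $\omega_A(x_l)$ tend to zero because $\sum\omega_A\to1$. It follows that $D(x_l)\to0$.

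Consequently, for each $d>0$ there is $d'>0$ such that, at late times, $D(x)\ge d$ implies $\int_x^{x+1}\Delta\ge d'$. By (\ref{D}), $D$ must eventually fall below $d$, and afterwards it cannot exceed $2d$. So $D\to0$, and then $\int_x^{x+1}\Delta\to0$. The preceding paragraph now applies to every sequence $x_l\to\infty$, which proves that $v\to e/L$ and that $\omega$ approaches $\mathcal W$.

Finally, the trace of (\ref{Hb}) gives $d\ln\theta/d\tau=-c+\theta(\varepsilon)+o(1)$, with $c=1-L/(2\theta(e))$. This yields the limit of $q$. If $c>0$, dominated convergence in $t\theta=o(1)+\int^\tau[\theta(\tau)/\theta(\tilde\tau)]\,d\tilde\tau$ gives $t\theta\to1/c$, which is (\ref{lim}). \hfill$\square$

\subsection{Flat potentials}

Let $k^2\le2$. We take $u=(\theta I/3,\dot{\vec\phi})$ and use as energies the $V_j$, $E_c$ and the shear energy $\frac12\tr(K-\theta I/3)^2$. With the vectors $e_j$, $\frac23I$ and $0$ respectively, (\ref{Ha}) and (\ref{Hb}) hold exactly. For $e=e_*$ we have $L=6-k^2$, and the products of $e$ with these vectors are $6-\vec k\cdot\vec k_j$, $4$ and $0$. So (\ref{opt}) holds.

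Comparison of traces shows that only the $e_j$ can occur in a convex representation of $e_*$. Thus (\ref{Hc}) is needed only for the $V_j$, where it is exact. The lemma shows that shear and curvature energies are $o(\theta^2)$ and proves (A), for every type I--VIII.

\subsection{Steep potentials}\label{steep}

From now on $k^2>2$. Given a symmetric matrix $f$ with $\tr f=2$, put
\begin{equation}\label{e}
\beta=\tr f^2,\qquad s=\frac\beta{k^2-2+\beta},\qquad e=se_*+(1-s)f .
\end{equation}
Then $0<s<1$ and $(k^2-2)s=(1-s)\beta$. For any $\tilde f$ of trace $2$,
\begin{equation}\label{prod}
\ip e{e_j}\le\ip e{e_*}=L=4-(1-s)\beta,\qquad \ip e{\tilde f}=4-(1-s)\tr(f\tilde f).
\end{equation}
Thus (\ref{opt}) holds for the $e_j$, and it holds for $\tilde f$ if $\tr(f\tilde f)\ge\beta$. The vector $e$ is timelike whenever $\beta\le4$. Since $2\theta(e)-L=k^2s$, the limit (\ref{lim}) reads
\begin{equation}\label{master}
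tK\to PI+(1-P)\frac{2f}{\tr f^2},\qquad t\dot{\vec\phi}\to P\vec k .
\end{equation}
Most of Table~\ref{tab} will follow from this formula once the right $f$ is identified.

We also need an exact monotone function. Suppose that $\beta\le4$ and that $\tr(f\,\Ric)=\beta R/2$ at all times, and let $F>0$ satisfy $\dot F=-\tr(fK)F$. Take $u=(K,\dot{\vec\phi})$, with $Y$ and $v_\perp$ as in (\ref{defs}). The assumption gives $\ip e{-\Ric}=LE_c$, so by (\ref{exact})
\[
\dot Y+\theta Y\le L(V+E_c)=\tfrac12L\ip uu .
\]
The logarithmic derivative of ${\rm e}^{-s\vec k\cdot\vec\phi}F^{1-s}$ is $Y-2\theta$. Therefore
\begin{equation}\label{Z}
Z=Y^2\,{\rm e}^{s\vec k\cdot\vec\phi}F^{s-1}\qquad\text{obeys}\qquad \dot Z/Z\le-LY|v_\perp|^2 .
\end{equation}
Because $\vec k$ is a convex combination of the $\vec k_j$, we have ${\rm e}^{-\vec k\cdot\vec\phi}\le CV\le C\theta^2$. Here and below $C$ denotes a positive constant. As $\theta\le CY$, we obtain
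\begin{equation}\label{ZF}
\theta^2/F\le CZ^{1/(1-s)} .
\end{equation}
The choice $f=\frac23I$, $F=a^{-2}$ is admissible in every type. It shows that $a\theta=3\dot a$ is bounded, which is (B).

\section{The $n$-scalar field problem in Bianchi types I, II and VI$_0$}\label{easy}

In class A the frame can be chosen so that $K=\diag(K_1,K_2,K_3)$ and the matrix of structure constants $\diag(N_1,N_2,N_3)$ are both diagonal at all times~\cite{em,we}. Then $\Ric$ is diagonal, and
\begin{equation}\label{A}
\dot N_i=(2K_i-\theta)N_i,\qquad \Ric_1=\tfrac12\left[N_1^2-(N_2-N_3)^2\right]\quad\text{and cyclically}.
\end{equation}
For the three types of this section, (\ref{Ha})--(\ref{Hc}) hold without corrections for $u=(K,\dot{\vec\phi})$.

\subsection{The scaling regime}

In type I the only energies are the $V_j$. For $k^2<6$ the lemma applies with $e=e_*$ and gives $tu\to Pe_*$.

In type II only $N_1$ is nonzero. We add the energy $E_c=N_1^2/4$, with vector $f=\diag(-2,2,2)$. Then $\beta=12$ and $L=8(8-k^2)/(k^2+10)$, so (\ref{master}) holds for $k^2<8$.

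In type VI$_0$ we have $N_1=0$ and $N_2N_3<0$. The curvature splits into the energies $N_2^2/4$, $N_3^2/4$ and $|N_2N_3|/2$, with vectors $\diag(2,-2,2)$, $\diag(2,2,-2)$ and $f=\diag(2,0,0)$. All three satisfy $\tr(f\tilde f)=4=\beta$, so (\ref{master}) holds for all $k^2>2$. This gives the first three rows of Table~\ref{tab}.

\subsection{The kinetic regime}

In type I with $k^2\ge6$ the convex hull of the $e_A$ contains no timelike vector. The same is true in type II with $k^2\ge8$. Indeed, an element in which the $e_j$ have total weight $\tilde s$ has square at most $4-(k^2-2)\tilde s^2-\beta(1-\tilde s)^2\le L\le0$.

Separating the hull from the open future cone, we find a nonzero future causal vector $d$ with $\ip d{e_A}\le0$ for all $A$. Then $a^3\ip du$ is positive and nonincreasing, whereas $(a^3\theta)^{\textstyle\cdot}=a^3(3V+2E_c)>0$.

If $a^3\theta\to\infty$, then $\ip d{u/\theta}\to0$. This forces $d$ to be null and $u/\theta\to d/\theta(d)$. If $a^3\theta$ is bounded, then $\int a^3(V+E_c)\,dt<\infty$. In that case $a^3u$ converges, and so does $u/\theta$. The limit is null, because $\ip uu/\theta^2$ is integrable in $\tau$.

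In both cases $(V+E_c)/\theta^2\to0$. We conclude that $t\theta\to1$, $q\to2$, and $tu$ tends to a Kasner state with free scalar fields.

\section{The $n$-scalar field problem in Bianchi types VII$_0$ and VIII}\label{osc}

Now $N_2,N_3>0$ and $N_1=-m$, with $m=0$ in type VII$_0$ and $m>0$ in type VIII. Put $N_\pm=N_2\pm N_3$, $K_-=K_2-K_3$ and $\bar K=(K_2+K_3)/2$. Equations (\ref{ev}) and (\ref{A}) give $E_c=\frac14m^2+\frac14N_-^2+\frac12mN_+$ and
\begin{equation}\label{78}
\begin{aligned}
\dot K_1+\theta K_1&=V+\tfrac12(N_-^2-m^2),&\quad
\dot{\bar K}+\theta\bar K&=V+\tfrac12(m^2+mN_+),\\
\dot K_-+\theta K_-&=-(N_++m)N_-,&
\dot N_\pm&=-K_1N_\pm+K_-N_\mp .
\end{aligned}
\end{equation}
The constraint bounds $m^2$, $N_-^2$ and $mN_+$ by $C\theta^2$, but it does not bound $N_+/\theta$. We follow the strategy used for fluid and vacuum models~\cite{whu,hhtw,ring}: first show that this ratio diverges, and then average.

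\subsection{Growth of the frequency}

We use (\ref{Z}) with $f=\diag(2,0,0)$, $F=N_2N_3$ in type VII$_0$, and with $f=\frac23I$, $F=(mN_2N_3)^{2/3}$ in type VIII. Both choices are admissible by (\ref{A}). We claim that $Z\to0$.

Otherwise $Z$ has a positive limit, and (\ref{Z}) gives
\begin{equation}\label{L2}
\int^\infty\left|u/\theta-e/\theta(e)\right|^2d\tau<\infty .
\end{equation}
Write $\av X$ for the limit of the mean of $X/\theta^2$ over intervals $[\tau_0,\tau_l]$. The sequence $\tau_l\to\infty$ is chosen so that this limit exists for $V_j$, $m^2$, $N_-^2$ and $mN_+$. The constraint and (\ref{L2}) imply
\begin{equation}\label{pos}
\av{V+E_c}=\frac L{2\theta(e)^2}>0 .
\end{equation}

The ratio $\rho=N_-/N_+$ satisfies $|\rho|<1$ and $\dot\rho=K_-(1-\rho^2)$. Hence
\[
\frac d{d\tau}\left(\frac{\rho K_-}\theta\right)=-\left(1+\frac m{N_+}\right)\frac{N_-^2}{\theta^2}+O\!\left(\frac{|K_-|}\theta\right).
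\]
The last two diagonal entries of $e$ are equal, so $|K_-|/\theta$ has mean zero by (\ref{L2}). It follows that $\av{N_-^2}=0$.

Next, let $\ell(u)$ be either $K_1-\bar K$ or $\vec k\cdot\dot{\vec\phi}$. Averaging the $\tau$-derivative of the bounded function $\ell(u/\theta)$ and using (\ref{L2}) gives
\[
\av{\ell(\dot u+\theta u)}=\frac{\ell(e)}{\theta(e)}\,\av{3V+2E_c}.
\]
For the first choice $\ell(e)\ge0$, while the left side is $-\av{m^2+mN_+/2}$. Thus $\av{E_c}=0$. The second choice then gives
\[
k^2\av V\le\frac{3s}{2+s}\,k^2\av V ,
\]
so $\av V=0$ because $s<1$. This contradicts (\ref{pos}) and proves the claim.

By (\ref{ZF}), $F/\theta^2\to\infty$. In type VII$_0$ we have $F\le N_+^2/4$, and in type VIII we have $F^{3/2}\le mN_+^2/4\le C\theta^2N_+$. In both types, therefore,
\begin{equation}\label{freq}
\theta/N_+\to0,\qquad m/\theta\le C\theta/N_+\to0 .
\end{equation}

\subsection{The averaged problem}

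Take $u=(\diag(K_1,\bar K,\bar K),\dot{\vec\phi})$. To the $V_j$ we add
\begin{align*}
E_o&=\tfrac14(K_-^2+N_-^2),& e_o&=\diag(1,0,0),\\
E_b&=\tfrac12mN_+,& e_b&=\diag(0,1,1).
\end{align*}
Then $\ip uu=2(V+E_o+E_b)+m^2/2$, which is (\ref{Ha}). In type VIII, $\dot E_b/E_b=-2\bar K+K_-N_-/N_+$, which is (\ref{Hc}) for $E_b$ by (\ref{freq}).

The pair $(K_-,N_-)$ obeys a linear homogeneous system, so $E_o$ vanishes either identically or nowhere. If it vanishes identically, (\ref{Hb}) is immediate from (\ref{78}). Otherwise write $N_-+iK_-=2\sqrt{E_o}\,{\rm e}^{i\chi}$. Then
\[
\dot\chi=-N_++O(\theta),\qquad
\frac{\dot E_o}{E_o}=-(\theta+K_1)+(\theta-K_1)\cos2\chi-m\sin2\chi .
\]
As $\ln(\theta/N_+)$ has a bounded $\tau$-derivative,
\[
\frac d{d\tau}\left(\frac\theta{N_+}\sin2\chi\right)=-2\cos2\chi+O(\theta/N_+).
\]
Hence $\cos2\chi$ is negligible. So are its products with the bounded Lipschitz functions $K_1/\theta$ and $E_o/\theta^2$. This proves (\ref{Hc}) for $E_o$. It also proves (\ref{Hb}), since $N_-^2/2=E_o(1+\cos2\chi)$.

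In type VIII we choose $f=e_b$ in (\ref{e}). Then $\beta=2$, $L=2+2s$ and $\ip e{e_o}=2<L$. So the lemma applies and $e_o$ has weight zero in $\mathcal W$. Hence $E_o/\theta^2\to0$, which also gives $\varepsilon\to0$, and (\ref{master}) yields the exponents $(P,1,1)$.

In type VII$_0$ there is no $E_b$, and $E_o>0$ because flat solutions were assigned to type I. If $k^2\le4$, then $\ip{e_*}{e_o}=2\le6-k^2$ and we may take $e=e_*$. Comparison of traces gives $e_o$ weight zero, so $E_o/\theta^2\to0$, $\varepsilon\to0$ and $tK\to PI$.

If $k^2>4$, we take instead
\[
s=\frac2{k^2-2},\qquad e=se_*+(1-s)e_o .
\]
Then $\ip e{e_j}\le\ip e{e_*}=\ip e{e_o}=2s=L$ and $\theta(e)=1+2s$. Comparison of traces fixes the weight of $e_o$ at $1-s$. The lemma gives $tu\to e/(1+s)$, and therefore
\[
tK_1\to1-P,\qquad t\bar K\to P,\qquad t\dot{\vec\phi}\to P\vec k,\qquad t^2E_o\to P(1-2P).
\]
Thus $tK_-=2\sqrt{P(1-2P)}\sin\chi+o(1)$ oscillates forever, and so does $q$, through the term $N_-^2/2$ in $\dot\theta$. The corresponding scale factors nevertheless both grow as $t^{P+o(1)}$, because their squared ratio is proportional to $N_2/N_3\to1$. We conclude that a non-flat type VII$_0$ model loses its shear relative to the expansion if and only if $k^2\le4$.

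\section{The $n$-scalar field problem in class B}\label{classB}

Class B models are not diagonal in general, and they contain vacuum plane waves that compete with the scaling solutions. We show that the non-diagonal part becomes a small correction and that the plane waves are never approached.

\subsection{Field equations}

The Lie algebra has a two-dimensional abelian ideal. Let the first frame vector be normal to it. This vector acts on the ideal by a matrix $M/b$, where $b>0$ is fixed by $\tr M=1$. The momentum constraint forces $K_{12}=K_{13}=0$ unless the type is VI$_{-1/9}$. Solutions in which these components do not vanish form the exceptional subclass~\cite{em,we}, which we exclude.

Let $K_\perp$ be the remaining $2\times2$ block of $K$, and $M_s$ the symmetric part of $M$. Then $\dot b=K_{11}b$ and $\dot M=[K_\perp,M]$. The Ricci tensor is block diagonal, and it and the momentum constraint are given by
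\[
b^2\Ric_{11}=-\tr M_s^2,\qquad b^2\Ric_\perp=\tfrac12[M,M^T]-M_s,\qquad K_{11}=\tr(M_sK_\perp).
\]
Write
\[
M=\frac12\begin{pmatrix}1+\zeta_1&\zeta_2+\alpha\\ \zeta_2-\alpha&1-\zeta_1\end{pmatrix},\qquad
bK_\perp=\frac12\begin{pmatrix}\kappa+z_1&z_2\\ z_2&\kappa-z_1\end{pmatrix},
\]
and put $\zeta=\zeta_1+i\zeta_2$, $z=z_1+iz_2$, $J=\operatorname{Re}(\bar\zeta z)$, $W_j=b^2V_j$ and $W=\sum W_j$. In this section a prime denotes $d/d\eta$, with $d\eta=dt/b$. The momentum constraint becomes $bK_{11}=(\kappa+J)/2$, and the other equations are
\begin{equation}\label{B}
\begin{gathered}
\kappa'=1-\kappa^2+2W,\qquad z'+\kappa z=(1+i\alpha)\zeta,\\
\zeta'=i\alpha z,\qquad \alpha'=-\operatorname{Im}(\bar\zeta z),\\
\vec\phi''+\kappa\vec\phi'=\sum_jW_j\vec k_j,\qquad W_j'=(\kappa+J-\vec k_j\cdot\vec\phi')W_j,
\end{gathered}
\end{equation}
\begin{equation}\label{Bc}
\tfrac32(\kappa^2-1)+\kappa J=\phi'^2+2W+\tfrac12(|z|^2+|\zeta|^2).
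\end{equation}
In particular $J'+\kappa J=|\zeta|^2$.

Since $\kappa=b(\theta-K_{11})$ and $|K_{11}|<\theta$, we have $0<\kappa<2b\theta$. The right side of (\ref{Bc}) exceeds $|J|$, so in fact $\kappa>1$.

The quantity $|\zeta|^2-\alpha^2$ is constant. It equals $-1/h$ in types VI$_h$ and VII$_h$, and $0$ in types IV and V. Put $\gamma=|h|^{-1/2}$ in type VI$_h$, including III, and $\gamma=0$ in the other types. Then $|\zeta|\ge\gamma$.

\subsection{Control of the non-diagonal shear}

The combinations $\xi_\pm=z\pm\zeta$ play the role of the null derivatives used in light-cone estimates for Gowdy spacetimes~\cite{moncrief}. By (\ref{B}),
\[
\xi_\pm'=\pm i\alpha\xi_\pm-\tfrac12\left[(\kappa-1)\xi_++(\kappa+1)\xi_-\right].
\]
As $\kappa>1$, either both vanish identically or their zeros are isolated. Let $\vartheta$ be the angle between them and put $S=|\xi_+|+|\xi_-|$. Away from the zeros,
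\begin{equation}\label{S}
S'=-\tfrac12(1+\cos\vartheta)\left[(\kappa-1)|\xi_+|+(\kappa+1)|\xi_-|\right]\le0 .
\end{equation}
The potential enters this formula only through $\kappa$. Since $S\ge2\max(|z|,|\zeta|)$, the variables $z$, $\zeta$ and $\alpha$ are bounded, and $S$ decreases to a limit $S_\infty\ge2\gamma$. We claim that
\begin{equation}\label{dich}
\text{either}\quad\kappa\to\infty\quad\text{or}\quad S_\infty=2\gamma .
\end{equation}

Suppose first that $\eta$ has a finite range. By (\ref{Bc}), $W\le C\kappa^2$, so $1/\kappa$ is Lipschitz in $\eta$ and has a limit. This limit is zero, because $\tau=\frac12\int(3\kappa+J)\,d\eta$ diverges.

Now let $\eta\to\infty$. If $\kappa\to1$, then (\ref{Bc}), written as
\[
\tfrac32(\kappa^2-1)+(\kappa-1)J=\phi'^2+2W+\tfrac12|z-\zeta|^2,
\]
shows that $W$, $\vec\phi'$ and $z-\zeta$ tend to zero. But then $W_j'/W_j=1+|\zeta|^2+o(1)$, which is incompatible with $W\to0$. This rules out convergence to the plane waves.

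So, unless $\kappa\to\infty$, continuity provides times $\eta_l\to\infty$ at which $\kappa$ tends to a finite value greater than $1$. All variables of the autonomous system (\ref{B}) are bounded at these times. A subsequence of the translated solutions therefore converges, on a short interval, to a solution with $\kappa>1$ and $S\equiv S_\infty$.

If $S_\infty=0$ there is nothing to prove. Otherwise (\ref{S}) shows that $\xi_+$ and $\xi_-$ are nonzero and antiparallel on a subinterval. There $z=\mu\zeta$, with $\mu$ real and $|\mu|<1$, and $S_\infty=2|\zeta|$. Substitution in (\ref{B}) gives $\mu'+\kappa\mu+i\alpha\mu^2=1+i\alpha$, so $\alpha=0$. The constancy of $|\zeta|^2-\alpha^2$ then forces $|\zeta|=\gamma$, and (\ref{dich}) is proved.

Put $\psi=J/\gamma$ if $\gamma>0$, and $\psi=0$ if $\gamma=0$. Either alternative in (\ref{dich}) implies
\begin{equation}\label{small}
|\zeta|^2-\gamma^2=o(\kappa^2),\qquad |z|^2-\psi^2=o(\kappa^2),\qquad J-\gamma\psi=o(\kappa).
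\end{equation}
If $\kappa\to\infty$, this holds because the left sides are bounded. If $S\to2\gamma$, then $|\zeta|\to\gamma$, and for $\gamma=0$ also $z\to0$. For $\gamma>0$, the identity
\[
\left(\tfrac14S^2-|z|^2\right)\left(\tfrac14S^2-|\zeta|^2\right)=\left[\operatorname{Im}(\bar\zeta z)\right]^2
\]
gives $\operatorname{Im}(\bar\zeta z)\to0$, and hence $|z|^2-\psi^2\to0$.

\subsection{The attractor}

We apply the lemma to $u=(\hat K,\dot{\vec\phi})$, where
\[
b\hat K=\tfrac12\diag(\kappa+J,\,\kappa+\psi,\,\kappa-\psi).
\]
The trace of $\hat K$ is $\theta$. The eigenvalues of $K$ are $K_{11}$ and $(\kappa\pm|z|)/2b$, and by (\ref{small}) they differ from those of $\hat K$ by $o(\theta)$. To the $V_j$ we add one energy and its vector,
\[
E=\frac{3+\gamma^2}{4b^2},\qquad f=\frac2{3+\gamma^2}\diag(1+\gamma^2,\,1+\gamma,\,1-\gamma).
\]
From (\ref{B}), (\ref{Bc}) and (\ref{small}),
\begin{align*}
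b^2\ip uu&=2W+\tfrac12(3+|\zeta|^2)+\tfrac12(|z|^2-\psi^2)=2b^2(V+E)+o(\kappa^2),\\
b^2(\dot{\hat K}+\theta\hat K)&=(b\hat K)'+\kappa b\hat K=b^2(VI+Ef)+o(\kappa^2),\\
b\dot E/E&=-(\kappa+J)=-b\tr(f\hat K)+o(\kappa).
\end{align*}
Since $\kappa<2b\theta$, these equations and the scalar field equation are (\ref{Ha})--(\ref{Hc}), with corrections that tend to zero. Here $\tr f=2$ and $\beta=4(1+\gamma^2)/(3+\gamma^2)<4$, so (\ref{master}) gives
\[
t\hat K\to PI+(1-P)\diag\left(1,\frac{1+\gamma}{1+\gamma^2},\frac{1-\gamma}{1+\gamma^2}\right),\qquad t\dot{\vec\phi}\to P\vec k .
\]
For $\gamma=0$ these are the rates of the open FRW scaling solution, and for $\gamma>0$ those of the Feinstein--Ib\'a\~nez solution. They are the last two rows of Table~\ref{tab}, and the proof of (C) is complete.

\section{Conclusions}

The late-time expansion rates in Table~\ref{tab} are fixed by the Bianchi type and by the single number $k$, whatever the initial data. For uncoupled fields with slopes $\lambda_i$ one has $k^{-2}=\sum\lambda_i^{-2}$, and for a product of exponentials $k^2=\sum\lambda_i^2$. The inflation criteria of~\cite{accz} thus hold in all types I--VIII, with no need for equal slopes or equal fields. Outside the exceptional subclass, the class B expansion rates asserted in~\cite{cv} are attained by every solution, and for arbitrary cross couplings.

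Assistance persists when there is no inflation. In each type covered by (C), the exponent $\sum p_i$ of the volume is a nondecreasing function of $P$. Adding a positive exponential to the potential can only enlarge the convex hull, so it never lowers this exponent. Isotropization has its own thresholds. In types IV, V and VII$_h$ the shear becomes negligible relative to the expansion for every potential (\ref{V}). In non-flat type VII$_0$ this happens exactly for $k^2\le4$, and in types VI$_0$, VIII and non-exceptional VI$_h$ exactly for $k^2\le2$.

We have not considered type IX or potentials with negative terms. For the exceptional solutions of type VI$_{-1/9}$ we have proved (A) and (B), but (\ref{S}) no longer applies, and their exponents for $k^2>2$ remain open.

\end{document}
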